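\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Fg}{\mathcal F_{\delta,\gen}}
\newcommand{\Hg}{H^\infty_{\delta,\gen}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A geometric series and the Oka extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Agler and McCarthy's Oka extension theorem
with bounds on analytic polyhedra. An explicit integral extends a function
approximately, and a geometric series removes the error. We also show that
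every bounding tuple is spectrally determining.
\end{abstract}

\section{Introduction}

In \cite{AM}, Agler and McCarthy proved a version of Oka's extension theorem
\cite{Oka} with sharp bounds. They showed that if a tuple
$\delta=(\delta_1,\dots,\delta_m)$ of holomorphic functions is strictly
bounding, then any function $\phi$ holomorphic near the compact polyhedron
$\{\max_l|\delta_l|\le1\}$ can be written as $\Phi\circ\delta$, with $\Phi$
holomorphic near the closed polydisk. The norm of $\Phi$ is controlled by the
values of $\phi$ on certain commuting matrices. Their proof depends on the
Cartan extension theorem. The earlier proof for polynomial $\delta$, by Agler,
McCarthy and Young \cite{AMY}, depends on the Taylor functional calculus and
the Oka--Weil theorem.

In this paper we shall prove the theorem without any of these tools, and
without sheaves, Cousin problems or the $\db$-equation. Their place is taken
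by one integration by parts, one Gaussian integral and a geometric series.
The idea can be seen in the disk.

\begin{example}\label{ex:disk}
If $f$ is bounded and holomorphic on $\D$ and $k\ge1$, then
\[
f(z)=\frac{k+1}{\pi}\int_\D f(\zeta)
\Big(\frac{1-|\zeta|^2}{1-z\bar\zeta}\Big)^k
\frac{\partial}{\partial\bar\zeta}\Big(\frac{\bar\zeta}{1-z\bar\zeta}\Big)
\,dV(\zeta).
\]
Suppose we measure functions by $\sup\,(1-|z|^2)^{k/2}|f(z)|$. The $k$th power
in the integrand is then replaced by
\[
\bigg(\frac{\sqrt{(1-|z|^2)(1-|\zeta|^2)}}{|1-z\bar\zeta|}\bigg)^k
\ \le\ e^{-k|z-\zeta|^2/4}.
\]
So an error of size $O(|z-\zeta|^2)$ in the last factor of the integrand
changes the integral operator by only $O(1/k)$ in norm.
\end{example}

There is a similar formula on any holomorphic graph in a ball. Its last factor
need not extend holomorphically to the ball, but it does after an error of
this size has been made.

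\subsection{Main results}

In Section~\ref{sec:rep} we recall the norms of \cite{AM} and prove the
representation theorem for them. In Section~\ref{sec:ball}, which contains the
new argument, we extend holomorphic functions from a graph to the ball. In
Section~\ref{sec:oka} we deduce Theorem~\ref{thm:oka}, the Oka extension
theorem with bounds \cite[Thm.~6.1]{AM}. The factor $1+\varepsilon$ in
\cite{AM} is not needed, and the underlying open set need not be a domain of
holomorphy. The order of the quantifiers in the bound requires some care, and
is discussed after the proof.

Section~\ref{sec:spec} is a supplement. There the same estimate shows that
bounding, utile and spectrally determining tuples are all the same. This
contains the utility theorem of \cite[Sec.~4]{AM} and answers the question
asked in that section.

\subsection{Earlier work}

One can shorten the road to \cite[Thm.~6.1]{AM} by using a simpler proof of
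extension from submanifolds. The most elementary one we know of is Noguchi's
\cite{Nog}, which uses a weak coherence theorem, Cartan's merging lemma, Oka's
syzygy lemma and an induction over cuboids. There are also $L^2$ proofs.
Chen \cite{Chen} has recently given a very short proof of the
Ohsawa--Takegoshi theorem, starting from H\"ormander's existence theorem.
Section~\ref{sec:ball} requires no prior existence theorem, no patching and no
induction on dimension.

Its ingredients have a history. Passing to a graph is Oka's idea \cite{Oka}.
Lemma~\ref{lem:rep} is a form of the weighted formula of Berndtsson and
Andersson \cite{BA}, and is essentially the scalar case of the formula by
which Bourbaki \cite{Bou}, following Waelbroeck, constructs the holomorphic
functional calculus. To obtain an exact holomorphic kernel from it one
normally uses Hefer's division theorem. We use a Taylor polynomial instead.
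Correcting an explicit approximate kernel by operator theory goes back to
Kerzman and Stein \cite{KS}; for extension problems see Beatrous \cite{Bea}.
Making errors small by raising a weight to a high power is familiar from
Bergman kernel asymptotics \cite{BBS} and semiclassical extension \cite{Fin}.
We have not seen these ideas combined to prove Oka's theorem.

Nothing in Section~\ref{sec:rep} is new. The argument is Agler's
\cite{Ag}, \cite[Ch.~11]{Pick}, and was adapted to polyhedra in
\cite{AT,BB,AMY,AM}. We include it so that the proof is complete.

\section{$\Hg(E)$ and its representation}\label{sec:rep}

Let $U\subseteq\C^d$ be open and let $\delta\in O(U)^m$. Put
\[
G_\delta=\delta^{-1}(\D^m),\qquad K_\delta=\delta^{-1}(\overline{\D}{}^m).
\]
A $d$-tuple $T=(T^1,\dots,T^d)$ of operators on a finite dimensional Hilbert
space is \emph{generic} if it has a basis of joint eigenvectors with distinct
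joint eigenvalues. These eigenvalues form the set $\sigma(T)\subset\C^d$. For
any function $f$ on $\sigma(T)$, the operator $f(T)$ multiplies the
eigenvector belonging to $\lambda$ by $f(\lambda)$.

\begin{definition}
Let $\Fg$ be the class of generic $T$ with $\sigma(T)\subset G_\delta$ and
$\|\delta_l(T)\|\le1$ for all $l$. For a function $f$ on a set
$E\subseteq G_\delta$, put
\[
\|f\|_{\delta,\gen}=\sup\{\|f(T)\|:\ T\in\Fg,\ \sigma(T)\subseteq E\}.
\]
The functions of finite norm form the algebra $\Hg(E)$. The tuple $\delta$ is
\emph{bounding} if $\sup_{T\in\Fg}\|T^r\|<\infty$ for $1\le r\le d$, and
\emph{strictly bounding} if $t\delta$ is bounding for some $t\in(0,1)$.
\end{definition}

\begin{definition}
For $F\in O(\D^m)$, let $\|F\|_m=\sup\|F(S)\|$, where $S$ runs over the
commuting $m$-tuples of Hilbert space contractions, each of spectral radius
less than $1$, and $F(S)$ is defined by the power series of $F$. For
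$\Phi\in O(t^{-1}\D^m)$, let
$\|\Phi\|_{H^\infty_{t\mathbf m}}=\|\Phi(\,\cdot\,/t)\|_m$.
\end{definition}

\begin{theorem}\label{thm:rep}
For a function $f$ on $E\subseteq G_\delta$, these are equivalent:
\begin{itemize}
\item[(a)] $\|f\|_{\delta,\gen}\le1$;
\item[(b)] there are positive semidefinite kernels $a_1,\dots,a_m$ on $E$ with
\begin{equation}\label{eq:cone}
1-f(\lambda)\overline{f(\mu)}
=\sum_{l=1}^m\big(1-\delta_l(\lambda)\overline{\delta_l(\mu)}\big)
a_l(\lambda,\mu);
\end{equation}
\item[(c)] $f=F\circ\delta$ on $E$ for some $F\in O(\D^m)$ with $\|F\|_m\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). First let $E$ be finite, and write $g\bar g$ for the
kernel $g(\lambda)\overline{g(\mu)}$. The right-hand sides of \eqref{eq:cone}
form a convex cone $\mathcal C$ of Hermitian kernels with nonnegative
diagonal. It is closed, since the diagonal of the sum bounds the diagonal, and
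hence every entry, of each $a_l$. It contains every $g\bar g$: take
$a_1=\sum_{j\ge0}(\delta_1^jg)\overline{(\delta_1^jg)}$ and the other $a_l$
zero.

If $1-f\bar f\notin\mathcal C$, there is a real linear functional $L$ with
$L\ge0$ on $\mathcal C$ and $L(1-f\bar f)<0$. After adding a small positive
multiple of the trace to $L$, we may assume that $\|g\|^2=L(g\bar g)$ is a
Hilbert space norm on the functions on $E$. Multiplication by the coordinates
is a generic tuple $T$ on this space, with $\sigma(T)=E$. As $L\ge0$ on
$\mathcal C$, we have $\|\delta_lg\|\le\|g\|$, so $T\in\Fg$. But
$\|f(T)1\|>\|1\|$, contrary to (a).

For general $E$, we now have a solution of \eqref{eq:cone} on each finite
subset. Extended by zero, all these solutions satisfy
\[
|a_l(\lambda,\mu)|^2\le
(1-|\delta_l(\lambda)|^2)^{-1}(1-|\delta_l(\mu)|^2)^{-1}.
\]
By Tychonoff's theorem the net of solutions has a pointwise cluster point,
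and this is a solution on $E$.

(b)$\Rightarrow$(c). Write $a_l(\lambda,\mu)=\ip{v_l(\lambda)}{v_l(\mu)}$ in a
Hilbert space $\mathcal M_l$. Let $\mathcal M=\oplus\mathcal M_l$,
$v=\oplus v_l$ and $Z(z)=\sum z_lP_l$, where $P_l$ projects onto
$\mathcal M_l$. By \eqref{eq:cone}, the map
\[
\big(1,\ Z(\delta(\lambda))v(\lambda)\big)\mapsto
\big(f(\lambda),\ v(\lambda)\big)
\]
preserves inner products. After enlarging $\mathcal M_1$, we can extend it to
a unitary $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on
$\C\oplus\mathcal M$. Eliminating $v(\lambda)$ gives $f=F\circ\delta$, where
\[
F=A+BZ(1-DZ)^{-1}C.
\]
If $S$ is a commuting tuple of strict contractions, the Neumann series shows
that $F(S)$ is given by the same formula, with $Z=\sum S_l\otimes P_l$ and
with $A,B,C,D$ tensored with the identity. For a vector $x$, put
$y=(1-DZ)^{-1}Cx$. The unitary takes $(x,Zy)$ to $(F(S)x,y)$, and
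$\|Zy\|\le\|y\|$, so $\|F(S)x\|\le\|x\|$. For the other tuples $S$ in the
definition of $\|F\|_m$, apply this to $rS$ and let $r\uparrow1$.

(c)$\Rightarrow$(a). If $T\in\Fg$ and $\sigma(T)\subseteq E$, then
$f(T)=F(\delta(T))$.
\end{proof}

\section{Graphs in the Ball}\label{sec:ball}

Throughout this section $\Omega$ is a bounded open set in $\C^d$. Its boundary
need not be smooth.

\subsection{A reproducing formula}

For $a,b\in\C^d$ write $a\cdot b=\sum a^ib^i$. Let $dV$ be Lebesgue measure and
let $\db_j=\partial/\partial\bar\zeta^j$. For a $\C^d$-valued function $u$ of
$\zeta$ and an integer $k\ge1$, put
\[
J(u)=\det\big[\db_ju^i\big],\qquad c_k=\frac{(k+d)!}{\pi^d\,k!}=O(k^d).
\]

\begin{lemma}\label{lem:rep}
Let $z\in\Omega$, and let $u$ be a $C^2$ map from a neighborhood of
$\overline\Omega$ to $\C^d$ such that $\chi(\zeta)=1-u(\zeta)\cdot(\zeta-z)$
vanishes on $\partial\Omega$. Then for all $f\in H^\infty(\Omega)$ and
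$k\ge1$,
\[
f(z)=c_k\int_\Omega f\,\chi^kJ(u)\,dV.
\]
\end{lemma}

\begin{proof}
We may take $z=0$. We first show that the integral is the same for any two
such maps $u_0,u_1$. Put $v=u_1-u_0$, $u_s=u_0+sv$ and
$\chi_s=1-u_s\cdot\zeta$. Let $M_{ij}$ be the cofactor of $\db_ju_s^i$ in
$J(u_s)$. Equality of mixed partials gives Piola's identity
$\sum_j\db_jM_{ij}=0$, and Cramer's rule gives
$\sum_jM_{ij}\db_j\chi_s=-\zeta^iJ(u_s)$. Therefore
\begin{align*}
\sum_{i,j}\db_j\big(f\chi_s^kv^iM_{ij}\big)
&=-kf\chi_s^{k-1}(v\cdot\zeta)J(u_s)+f\chi_s^k\sum_{i,j}M_{ij}\db_jv^i\\
&=\frac{\partial}{\partial s}\big(f\chi_s^kJ(u_s)\big).
\end{align*}
This function is bounded, and its integral over $\Omega$ is zero. Indeed,
multiply it by a cutoff in $C_c^\infty(\Omega)$, with values in $[0,1]$ and
gradient $O(1/\eta)$, that equals $1$ off the set
$\Omega_\eta=\{\zeta\in\Omega:\operatorname{dist}(\zeta,\partial\Omega)<\eta\}$.
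Since $\chi_s=O(\eta)$ on $\Omega_\eta$, integration by parts leaves
$O(\operatorname{vol}\Omega_\eta)$, which tends to $0$ with $\eta$.

It remains to compute one case. Write $x=|\zeta|^2$, and choose a smooth real
function $b$, equal to $1$ near $0$, such that $b(|\zeta|^2)$ is supported in
a ball about $0$ inside $\Omega$. Take $u=a(x)\bar\zeta$ with $a=(1-b)/x$.
Then $\chi=b$ and
\[
J(u)=a^{d-1}(a+xa')=-b'\,(1-b)^{d-1}x^{1-d}.
\]
The mean of $f$ over each small sphere about $0$ is $f(0)$, and the ball
$|\zeta|^2<x$ has volume $\pi^dx^d/d!$. So the integral equals
\[
f(0)\,\frac{\pi^d}{(d-1)!}\int_0^1b^k(1-b)^{d-1}\,db=\frac{f(0)}{c_k}.
\qedhere
\]
\end{proof}

\subsection{Extension from a graph}

Let $\B$ be the open Euclidean unit ball of $\C^n$. For $a,b\in\B$,
\begin{equation}\label{eq:re}
2|1-\ip ab|\ \ge\ 2\operatorname{Re}(1-\ip ab)
=(1-|a|^2)+(1-|b|^2)+|a-b|^2.
\end{equation}
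Since $|1-\ip ab|\le2$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:gauss}
\frac{\sqrt{(1-|a|^2)(1-|b|^2)}}{|1-\ip ab|}
\ \le\ 1-\frac{|a-b|^2}{4}\ \le\ e^{-|a-b|^2/4}.
\end{equation}

\begin{theorem}\label{thm:ball}
Let $\gamma$ be a holomorphic map from a neighborhood of $\overline\Omega$ to
$\C^n$ whose first $d$ components are $\kappa z^1,\dots,\kappa z^d$, where
$\kappa>0$. Suppose that $|\gamma|<1$ on $\Omega$ and $|\gamma|=1$ on
$\partial\Omega$. Then every $f\in H^\infty(\Omega)$ equals $F\circ\gamma$ for
some $F\in O(\B)$.
\end{theorem}

\begin{proof}
Put
\[
\rho(\zeta)=1-|\gamma(\zeta)|^2,\qquad
\Delta(z,\zeta)=1-\ip{\gamma(z)}{\gamma(\zeta)},\qquad
[f]_k=\sup_\Omega\rho^{k/2}|f|.
\]
Constants below do not depend on $k$, $f$, $z$ or $\zeta$, and $J$ always acts
in the variable $\zeta$.

\emph{Step 1: an exact formula.}
Let $N=4d+2$. Expand the holomorphic function $z\mapsto\Delta(z,\zeta)$ about
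$\zeta$ up to degree $N$. The constant term is $\rho(\zeta)$, so
\[
\Delta(z,\zeta)=\rho(\zeta)+p(z,\zeta)\cdot(\zeta-z)+q(z,\zeta).
\]
Here $p$ is a $\C^d$-valued \emph{polynomial} in $z$, with coefficients smooth
in $\zeta$ near $\overline\Omega$. The remainder $q$ is smooth near
$\overline\Omega\times\overline\Omega$, and all its derivatives of order at
most $N$ vanish on the diagonal. Let
\[
e(z,\zeta)=q(z,\zeta)\,\frac{\bar\zeta-\bar z}{|\zeta-z|^2},\qquad e(z,z)=0.
\]
Then $e$ is $C^2$, and its derivatives of order $j\le2$ are
$O(|\zeta-z|^{N-j})$ on the compact set
$\overline\Omega\times\overline\Omega$.

Fix $z\in\Omega$. Then $\Delta(z,\cdot)$ has no zeros on $\overline\Omega$, and
$u=(p+e)/\Delta$ satisfies $1-u\cdot(\zeta-z)=\rho(\zeta)/\Delta$, which
vanishes on $\partial\Omega$. By Lemma~\ref{lem:rep},
\begin{equation}\label{eq:exact}
f(z)=c_k\int_\Omega f(\zeta)\Big(\frac{\rho(\zeta)}{\Delta}\Big)^k
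J\Big(\frac{p+e}{\Delta}\Big)\,dV(\zeta).
\end{equation}

\emph{Step 2: an approximate extension.}
If $e$ is deleted, the right side of \eqref{eq:exact} becomes
$(X_kf)(\gamma(z))$, where for $w\in\B$ we set $w'=(w_1,\dots,w_d)/\kappa$ and
\[
(X_kf)(w)=c_k\int_\Omega f(\zeta)
\Big(\frac{\rho(\zeta)}{1-\ip w{\gamma(\zeta)}}\Big)^k
J\Big(\frac{p(w',\zeta)}{1-\ip w{\gamma(\zeta)}}\Big)\,dV(\zeta).
\]
Because $p$ is a polynomial in its first variable, $X_kf$ is holomorphic on
all of $\B$. By \eqref{eq:gauss},
\begin{equation}\label{eq:X}
|(X_kf)(w)|\le C(w)\,k^d\,(1-|w|^2)^{-k/2}\,[f]_k,
\end{equation}
with $C(w)$ locally bounded on $\B$.

\emph{Step 3: the error.}
Let $R_kf=f-(X_kf)\circ\gamma$, a holomorphic function on $\Omega$. By
\eqref{eq:re}, $|\Delta|\ge\frac12\kappa^2|\zeta-z|^2$. Hence, for
$\zeta\neq z$,
\[
\db_j(p/\Delta)=O(|\zeta-z|^{-4}),\qquad
\db_j(e/\Delta)=O(|\zeta-z|^{N-4}).
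\]
Expanding the determinants, we find
\[
J\Big(\frac{p+e}{\Delta}\Big)-J\Big(\frac p\Delta\Big)
=O(|\zeta-z|^{N-4d})=O(|\zeta-z|^2),
\]
and so
\[
|(R_kf)(z)|\le Ck^d\int_\Omega|f(\zeta)|
\Big(\frac{\rho(\zeta)}{|\Delta|}\Big)^k|\zeta-z|^2\,dV(\zeta).
\]
As $\rho(\zeta)\le2|\Delta|$ by \eqref{eq:re}, $R_k$ maps $H^\infty(\Omega)$
into itself. Now multiply by $\rho(z)^{k/2}$, and use
$|f|\le[f]_k\,\rho^{-k/2}$ and \eqref{eq:gauss}. This gives
\[
[R_kf]_k\le Ck^d\,[f]_k\int_{\C^d}e^{-k\kappa^2|\xi|^2/4}|\xi|^2\,dV(\xi)
=\frac{C'}{k}\,[f]_k.
\]

\emph{Step 4: the series.}
Take any $k\ge2C'$, so that $[R_k^jf]_k\le2^{-j}[f]_k$. By \eqref{eq:X},
\[
F=\sum_{j=0}^\infty X_kR_k^jf
\]
converges locally uniformly on $\B$. On $\Omega$ we have
$F\circ\gamma=\sum_j(R_k^jf-R_k^{j+1}f)=f$.
\end{proof}

\section{The Oka Extension Theorem with Bounds}\label{sec:oka}

We pass from the polyhedron to the ball by taking high powers of the
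$\delta_l$.

\begin{lemma}\label{lem:finite}
Let $\delta$ be bounding. Let $W$ be a bounded open set with
$\overline W\subset U$ and $\max_l|\delta_l|>1$ on $\partial W$. Then every
$\phi\in H^\infty(W)$ restricts to an element of $\Hg(W\cap G_\delta)$.
\end{lemma}

\begin{proof}
Let $n=d+m$. Choose $s\in(0,1)$ with $\max_l|s\delta_l|>1$ on $\partial W$, and
put
\[
\gamma(\lambda)=\big(\kappa\lambda^1,\dots,\kappa\lambda^d,\
(s\delta_1(\lambda))^\nu,\dots,(s\delta_m(\lambda))^\nu\big).
\]
Since $\delta$ is bounding, we can take $\kappa>0$ so small and the integer
$\nu$ so large that
\begin{equation}\label{eq:small}
\|\gamma_j(T)\|\le1/n\qquad(T\in\Fg,\ 1\le j\le n).
\end{equation}
Let $\Omega=\{\lambda\in W:|\gamma(\lambda)|<1\}$. As $|\gamma|>1$ on
$\partial W$, we have $|\gamma|=1$ on $\partial\Omega$. By
Theorem~\ref{thm:ball}, $\phi=F\circ\gamma$ on $\Omega$ for some
$F=\sum a_\alpha w^\alpha\in O(\B)$.

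The closed polydisk of radius $1/n$ lies in $\B$, because $n\ge2$. Points of
$G_\delta$ are one dimensional members of $\Fg$, so \eqref{eq:small} shows that
$W\cap G_\delta\subseteq\Omega$. If $T\in\Fg$ and $\sigma(T)\subset W$, then
$\phi(T)=\sum a_\alpha\gamma(T)^\alpha$, as one checks on eigenvectors. Thus
\[
\|\phi(T)\|\le\sum_\alpha|a_\alpha|\,n^{-|\alpha|}<\infty,
\]
and the bound does not depend on $T$.
\end{proof}

\begin{theorem}\label{thm:oka}
Let $U\subseteq\C^d$ be open, and let $\delta\in O(U)^m$ be strictly bounding,
with $K_\delta$ compact. Let $\phi$ be holomorphic on a neighborhood of
$K_\delta$ in $U$, and let $W\supset K_\delta$ be open and relatively compact
in that neighborhood. Then for every $t<1$ sufficiently close to $1$ there is
$\Phi\in O(t^{-1}\D^m)$ such that $\phi=\Phi\circ\delta$ on the neighborhood
$E_t=W\cap G_{t\delta}$ of $K_\delta$, and
\[
\|\Phi\|_{H^\infty_{t\mathbf m}}=\|\phi|_{E_t}\|_{t\delta,\gen}<\infty.
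\]
No function that represents $\phi$ on $E_t$ in this way has smaller norm.
\end{theorem}

\begin{proof}
The classes $\mathcal F_{t\delta,\gen}$ shrink as $t$ increases, and
$\partial W$ is a compact subset of $U\setminus K_\delta$. So for all $t<1$
close to $1$, the tuple $t\delta$ is bounding and $\max_l|t\delta_l|>1$ on
$\partial W$. By Lemma~\ref{lem:finite}, applied to $t\delta$, the number
$\|\phi|_{E_t}\|_{t\delta,\gen}$ is finite. By Theorem~\ref{thm:rep} and
scaling, it is the minimum of $\|F\|_m$ over all $F$ with
$\phi=F\circ(t\delta)$ on $E_t$. Take a minimizing $F$, and let
$\Phi(z)=F(tz)$.
\end{proof}

We add three remarks.

1. The set $W$ serves only to keep us where $\phi$ is defined. Restriction
cannot increase the generic norm, so
$\|\Phi\|_{H^\infty_{t\mathbf m}}\le\|\phi\|_{t\delta,\gen}$ when the right
side is computed on all of $G_{t\delta}$, or on as much of it as lies in the
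domain of $\phi$. This is the bound of \cite[Thm.~6.1]{AM}, without the factor
$1+\varepsilon$.

2. For any $\delta$ with $K_\delta$ compact and any small $\kappa>0$, the tuple
$(\kappa\lambda,\delta)$ is strictly bounding and defines the same polyhedron.
So every $\phi$ holomorphic near $K_\delta$ has the form
$\Phi(\kappa\lambda,\delta(\lambda))$, with $\Phi$ holomorphic near
$\overline\D{}^{d+m}$. This is Oka's classical theorem. Truncating the power
series of $\Phi$ gives the Oka--Weil theorem for $K_\delta$.

3. Our $\Phi$ depends on $t$, as does the one constructed in \cite{AM}. If
$\varepsilon>0$ is given first, then a single $\Phi$, with
$\phi=\Phi\circ\delta$ on $K_\delta$, satisfies
\begin{equation}\label{eq:eps}
\|\Phi\|_{H^\infty_{t\mathbf m}}\le(1+\varepsilon)\|\phi\|_{t\delta,\gen}
\end{equation}
for all $t$ near $1$. Indeed, $\|\phi|_{E_t}\|_{t\delta,\gen}$ decreases to a
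limit $\ell$ as $t\uparrow1$. If $\ell=0$, then $\phi=0$ on $K_\delta$ and we
take $\Phi=0$. Otherwise apply the theorem at a value $t_0$ where this norm is
at most $(1+\varepsilon)\ell$, and note that
$\|\Phi\|_{H^\infty_{t\mathbf m}}$ is nonincreasing for $t\ge t_0$.

The wording in \cite{AM} could also be read as asking for one $\Phi$ that
satisfies \eqref{eq:eps} for all $t$ near $1$ and all $\varepsilon>0$ at once.
That is not what is proved there, and it is false.

\begin{example}
Let $U=\C$, $\delta=(\lambda+\frac12,\lambda-\frac12)$ and $\phi=\lambda$.
Write $r=1/t$. If $\|T\pm\frac12\|\le r$, the parallelogram law gives
$\|T\|\le(r^2-\frac14)^{1/2}$. So $\delta$ is strictly bounding and
$\|\phi\|_{t\delta,\gen}\le(r^2-\frac14)^{1/2}$. Suppose that one $\Phi$ served
for all $t$ near $1$ and all $\varepsilon$, and let $M(r)$ be the maximum of
$|\Phi|$ on $r\overline\D{}^2$. Then $M(r)\le(r^2-\frac14)^{1/2}$ for $r>1$
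near $1$. The identity $\Phi\circ\delta=\phi$ continues analytically to
$\lambda=i(r^2-\frac14)^{1/2}$, so equality holds. Thus $\log M$ is a strictly
concave function of $\log r$ on an interval, contradicting the three circles
theorem.
\end{example}

\section{Utility and the Spectrum}\label{sec:spec}

Assume that $K_\delta$ is compact. Following \cite{AM}, call $\delta$
\emph{utile} if every function holomorphic near $K_\delta$ lies in
$\Hg(G_\delta)$. Call it \emph{spectrally determining} if it is bounding and,
for every sequence $(T_i)$ in $\Fg$, the Taylor spectrum of $\oplus T_i$ lies
in $K_\delta$. We need just one fact about this spectrum \cite{Tay}: if the
operators $T^1,\dots,T^d$ lie in a closed commutative algebra $\mathcal A$ of
operators containing the identity, then every point of the Taylor spectrum of
$T$ is $\psi(T)$ for some character $\psi$ of $\mathcal A$.

\begin{theorem}
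The tuple $\delta$ is bounding if and only if it is utile, and if and only if
it is spectrally determining.
\end{theorem}

\begin{proof}
A spectrally determining tuple is bounding by definition, and a utile tuple is
bounding because the coordinate functions have finite norm. Suppose that
$\delta$ is bounding. Lemma~\ref{lem:finite}, applied to small neighborhoods
$W$ of $K_\delta$, shows that $\delta$ is utile.

Fix one such $W$, and take $\gamma$ and $\Omega\supseteq G_\delta$ from the
proof of that lemma. Given $T=\oplus T_i$, define $\tau(f)=\oplus f(T_i)$ for
$f\in\Hg(G_\delta)$. Let $\psi$ be a character of the norm closure of the range
of $\tau$. We must show that $\psi(T)\in K_\delta$.

Put $w_j=\psi(\tau(\gamma_j))$. By \eqref{eq:small}, $w\in\B$, and power series
give $F(w)=\psi(\tau(F\circ\gamma))$ for all $F\in O(\B)$. So $F(w)$ depends
only on the values of $F\circ\gamma$ on $\Omega$. Let $\eta$ be the distance
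from $w$ to $\gamma(\overline\Omega)$, and let
\[
h_k(v)=\Big(\frac{1-|w|^2}{1-\ip vw}\Big)^k,\qquad v\in\B.
\]
By \eqref{eq:gauss},
$[h_k\circ\gamma]_k\le(1-|w|^2)^{k/2}e^{-k\eta^2/4}$. For large $k$, let $F_k$
be the extension of $h_k\circ\gamma$ given by Step~4 in the proof of
Theorem~\ref{thm:ball}. Summing \eqref{eq:X} over the series, we get
\[
1=h_k(w)=|F_k(w)|\le2C(w)\,k^de^{-k\eta^2/4}.
\]
Letting $k\to\infty$ shows that $\eta=0$, so $w=\gamma(\alpha)$ for some
$\alpha\in\overline\Omega\subset U$. The first $d$ coordinates of this equation
say that $\psi(T)=\alpha$. The others give
$|s\delta_l(\alpha)|^\nu\le\|\tau(s\delta_l)\|^\nu\le s^\nu$. Hence
$\alpha\in K_\delta$.
\end{proof}

\end{document}
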